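\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title{Chow stability and slope inequalities\\ for log canonical complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

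\begin{abstract}
We prove that Chow semistability passes from any normal $m$-dimensional projective variety to its log canonical complete intersections of degrees at least $m+1$. In projective space we give a criterion that involves only the multidegree and the singularities of the complete intersection itself. Both results give $f$-positivity for fibrations over curves, with no condition on the special fibres. For relative complete intersections with smooth general fibre we prove, in every multidegree, that all powers of $\cO_X(1)$ are $f$-positive, and we deduce the canonical slope inequality. We also show that a criterion of Barja and Stoppino, which constrains the defining hypersurfaces one at a time, fails for singular fibres.
\end{abstract}

\section{Introduction}

Consider a fibration $f\colon X\to B$ of a complex projective variety of dimension $n\ge2$ over a smooth projective curve, with general fibre $F$. A line bundle $L$ on $X$ is called \emph{$f$-positive} when
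\begin{equation}\label{fpos}
e(L):=L^n-n\,\frac{L_{|F}^{\,n-1}}{h^0(F,L_{|F})}\,\deg f_*L\ \ge\ 0 .
\end{equation}
For $L=\omega_f$ this is the \emph{canonical slope inequality}. It was proved for relatively minimal fibred surfaces by Xiao \cite{Xi} and Cornalba--Harris \cite{CH}, and it can fail in higher dimension \cite{HZ}.

By the theorem of Cornalba--Harris and Bost \cite{CH,Bo}, a relatively nef $L$ is $f$-positive if $|L_{|F}|$ embeds $F$ as a Chow semistable variety; see \cite{BS1} for a survey. This concerns one given embedding, so asymptotic results are of no use, and the hypothesis is hard to verify once $\dim F\ge2$. Kempf \cite{Ke} verified it for rational homogeneous varieties and abelian varieties. Lee \cite{Lee} proved that a hypersurface $D\subset\pr^m$ of degree $d$ is semistable if $\mathrm{lct}(\pr^m,D)\ge (m+1)/d$; see also \cite{Ok,Mo}. In higher codimension Lee's criterion involves the singularities of the Chow divisor in a Grassmannian, and not those of the variety. For complete intersections, Benoist \cite{Be} and Papazachariou \cite{Pap} have criteria for the stability of the system of equations, which is a different condition.

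Barja and Stoppino treated relative hypersurfaces in \cite{BS2} and complete intersections in \cite{BS3}. The latter paper addresses two questions.
\begin{itemize}
\item Under which conditions on the singularities is $\cO(1)$ $f$-positive on every fibration whose general fibre is a complete intersection?
\item When $X$ is a global complete intersection in a projective bundle, are the powers of $\cO_X(1)$, and in particular $\omega_f$, $f$-positive?
\end{itemize}
Their answer to the first question rests on the assertion that a proper intersection of semistable varieties is semistable. We show in Section \ref{sec:ex} that this assertion is false, and that so is the resulting criterion \cite[Theorem 1.3]{BS3} when singular fibres are allowed. For the second question they have answers for small and for large powers, and for $\omega_f$ in some ranges where all the degrees are equal.

\medskip

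Our first result is an intersection theorem for Chow semistability. It extends Lee's criterion from hypersurfaces of $\pr^m$ to complete intersections in an arbitrary semistable variety.

\begin{theorem}\label{thmA}
Let $Y\subset\pr^{r-1}$ be a normal Chow semistable variety of dimension $m$, with hyperplane class $H$. Let $1\le c\le m$, and let $D_1,\dots,D_c$ be effective $\Q$-divisors on $Y$, with $D_1,\dots,D_{c-1}$ Cartier, such that
\[
D_j\sim_\Q d_jH,\qquad d_j\ge m+2-j .
\]
Suppose that $(Y,\Delta+D_1+\dots+D_c)$ is log canonical for some $\Delta\ge0$. Then the cycle $D_1\cdots D_c$ is Chow semistable. If $d_1>m+1$, it is Chow stable.
\end{theorem}

For $c=1$ this says that a hypersurface section $D$ of degree $d$ of a log canonical semistable $Y$ is semistable if $\mathrm{lct}(Y,D)\ge(m+1)/d$. The constant $m+1$ is optimal (Proposition \ref{sharp}).

Our second result concerns projective space. Here no hypothesis on the individual equations is needed, and we get a slope inequality in every multidegree. Given degrees $d_1,\dots,d_c$, put
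\[
\Pi_j:=\prod_{i=j+1}^{c}\Big(1-\frac1{d_i}\Big),\qquad j=0,\dots,c .
\]
The \emph{virtual slopes} $q_1\ge\dots\ge q_r$ of a vector bundle of rank $r$ on $B$ are the slopes of its Harder--Narasimhan quotients, each repeated according to its rank. We write slc for semi-log canonical.

\begin{theorem}\label{thmB}
Let $F\subset\pr^{r-1}$ be an slc complete intersection of multidegree $(d_1,\dots,d_c)$ and dimension $n-1\ge1$, so that $r=n+c$.
\begin{enumerate}
\item $F$ is Chow semistable if
\begin{equation}\label{cond}
\Pi_j\ge\frac{n+j}{r}\qquad\text{for } j=0,\dots,c-1,
\end{equation}
and Chow stable if all these inequalities are strict.
\item Let $f\colon X\to B$ be a fibration and $L$ an $f$-nef line bundle such that $|L_{|F}|$ embeds the general fibre as such a complete intersection. Let $q_1\ge\dots\ge q_r$ be the virtual slopes of $f_*L$. Whatever the multidegree,
\[
L^n\ \ge\ n\,L_{|F}^{\,n-1}\Big(\frac{\Pi_0}{n}\sum_{i=1}^nq_i+\sum_{j=1}^c\frac{\Pi_j}{d_j}\,q_{n+j}\Big).
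\]
If \eqref{cond} holds, then $L$ is $f$-positive.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{cond} holds if $d_j\ge n+j$ for all $j$. So it covers all degrees $d_j\ge r$, which is the range considered in \cite[Theorem 1.3]{BS3}. It also allows small degrees: it holds whenever $cd_1>r$ and the other degrees are large enough. On the other hand, if $cd_1<r$ there are unstable slc complete intersections for every choice of the other degrees (Proposition \ref{sharp}).
\end{remark}

Theorem \ref{thmA} gives $f$-positivity for complete intersections in other ambient varieties.

\begin{corollary}\label{corA}
Let $Y$ be a rational homogeneous variety or an abelian variety, of dimension $m$, with a very ample line bundle $A$. Let $c<m$, and let $D_j\sim_\Q d_jA$, $j=1,\dots,c$, be effective divisors with $d_j\ge m+2-j$ and $(Y,\sum D_j)$ log canonical. Then $F=\bigcap D_j$, embedded by $|A_{|F}|$, is Chow semistable. An $f$-nef line bundle $L$ is $f$-positive whenever the general polarized fibre is of the form $(F,A_{|F})$.
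\end{corollary}

Taking $Y=\pr^m$ and $A=\cO(h)$, one obtains $f$-positivity of $\cO(h)$ for all fibrations in such complete intersections whose degrees are at least $h(m+1)$.

\medskip

Our third result answers the second question. Let $\cE$ be a vector bundle on $B$ of rank $r$ and slope $\mu$. Let $H$ and $\Sigma$ be the tautological class and a general fibre of $\pr_B(\cE)$.

\begin{theorem}\label{thmC}
Let the variety $X\subset\pr_B(\cE)$ dominate $B$ and be the complete intersection of $c\le r-2$ hypersurfaces $X_i\equiv k_iH-y_i\Sigma$ with $k_i\ge2$. Put $n=r-c$.
\begin{enumerate}
\item $\cO_X(h)$ is $f$-positive for every $h\ge1$ in each of the following cases:
\begin{itemize}
\item[(a)] $F$ is smooth;
\item[(b)] $F$ is slc and $k_i\ge n+1$ for all $i$;
\item[(c)] every hypersurface $X_i\cap\Sigma$ is semistable.
\end{itemize}
If moreover $\sum k_i>r$, then $\omega_f$ and all its positive powers are $f$-positive.
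\item Suppose that $k_1=\dots=k_c=k$, with no condition on the singularities. For each $h\ge1$, the sheaf $\cO_X(h)$ is $f$-positive if and only if $\sum y_i\le ck\mu$. When $ck>r$, the same condition is equivalent to the canonical slope inequality.
\end{enumerate}
\end{theorem}

Part (2) removes the restrictions on $h,k,c$ and $r$ from the balanced case of \cite[Theorem 1.5]{BS3}. Some hypothesis on the singularities is needed in (1), by Proposition \ref{counter}.

Two things are not proved here. We obtain the canonical slope inequality only for global complete intersections, because the canonical polarization of a complete intersection is in general outside the range of Corollary \ref{corA}. We also do not close the gap between \eqref{cond} and the necessary condition $c\min d_j\ge r$.

\medskip

The proofs of Theorems \ref{thmA} and \ref{thmB} rest on one estimate. Degenerate $Y$ by a one-parameter subgroup. The Chow weight of a divisor $D\subset Y$ is determined by the orders of $D$ along the components of the limit. Log canonicity bounds these orders by log discrepancies. We show that the log discrepancy of each component is in turn bounded by the Chow weight of that same component. Theorem \ref{thmC} follows from a closed formula for $e(\cO_X(h))$, combined in the smooth case with an inequality of Benoist.

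\section{Chow stability and $f$-positivity of complete intersections}\label{sec:chow}

\subsection{Chow weights}

Fix coordinates $x_1,\dots,x_r$ on $\pr^{r-1}$ and rational weights $q_1\ge\dots\ge q_r$, with mean $\bar q$. Let $Y\subset\pr^{r-1}$ be a subscheme of dimension $m$ with homogeneous coordinate ring $R$. Let $w_Y(k)$ be the largest total weight of a set of monomials that forms a basis of $R_k$, and put
\[
E(Y):=\lim_{k\to\infty}\frac{w_Y(k)}{k\dim R_k}.
\]
We use two standard facts \cite[\S2]{Mu}; our weights are the opposites of Mumford's.
\begin{itemize}
\item $E(Y)$ depends only on the $m$-dimensional cycle of $Y$, and $\deg(Y)E(Y)$ is additive in this cycle. So $E$ is defined on non-zero effective $\Q$-cycles.
\item A cycle $Y$ is Chow semistable if and only if $E(Y)\ge\bar q$ for all coordinates and weights. It is Chow stable if and only if the inequality is strict whenever the weights are not all equal.
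\end{itemize}
As $E$ is homogeneous in the weights, we may take them to be integers.

Let $t$ be the coordinate on $\pr^1$. Consider the bundle $\mathcal V=\bigoplus_i\cO_{\pr^1}(q_i[0])\,x_i$, and let $\cH$ be the tautological class of $\pr(\mathcal V)$. Over $\pr^1\setminus\{0\}$ this projective bundle is a product. Near $t=0$ it has homogeneous coordinates $z_i=t^{-q_i}x_i$. Let $\cY$ be the closure of $Y\times(\pr^1\setminus\{0\})$. For $k\gg0$ the direct image of $\cO_\cY(k\cH)$ is the image of $\Sym^k\mathcal V$ in $R_k\otimes\C(t)$, which has degree $w_Y(k)$. Hence
\begin{equation}\label{height}
\cH^{m+1}\cdot\cY=(m+1)\deg(Y)\,E(Y).
\end{equation}
The fibre $\cY_0$ is the $\mathrm{Proj}$ of the graded ring associated with the weight filtration of $R$. So its ideal is homogeneous for the weights, and $E(\cY_0)=E(Y)$.

For the inductions we need slightly more generality. \emph{Until the end of \S\ref{ssec:key}, $Y$ is a normal projective variety of dimension $m\ge1$ with a finite morphism $\nu\colon Y\to\pr^{r-1}$, and $H=\nu^*\cO(1)$.} By $E$ of a cycle on $Y$ we mean $E$ of its push-forward.

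Form the degeneration of $\nu(Y)$ as above, and let $\widetilde\cY$ be its normalization in the function field of $Y\times\pr^1$. Write the fibre of $\widetilde\cY$ over $0$ as $\sum b_GG$. Each component $G$ maps finitely, by the coordinates $z_i$, onto a component of the limit of $\nu(Y)$. The numbers
\[
p_G:=b_G\,(\cH^m\cdot G)/H^m
\]
are positive with sum $1$, and additivity gives
\begin{equation}\label{average}
E(Y)=\sum_Gp_G\,E(G).
\end{equation}
Each $G$ is a divisor over $Y\times\A^1$. For a $\Q$-Cartier divisor $D$ on $Y$ put
\[
v_G(D):=\ord_G(D\times\A^1)/b_G .
\]
These are the valuations and masses attached to a test configuration in \cite{BHJ}.

A section $g$ of $dH$ extends to a rational section of $d\cH$ on $\widetilde\cY$, and we put $w_G(g):=\ord_G(g)/b_G$. Since $x_i=t^{q_i}z_i$, we have $w_G(x_i)\ge q_i$, with equality exactly when $z_i$ is not zero on $G$. Finally let
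\[
\lambda_G:=\min_iw_G(x_i),\qquad \lambda(Y):=\sum_Gp_G\lambda_G .
\]

\begin{lemma}\label{bezout}
If $D\sim_\Q dH$ is an effective $\Q$-divisor with $d>0$, then
\[
m\,E(D)=(m+1)E(Y)-\lambda(Y)-\frac1d\sum_Gp_G\,v_G(D).
\]
\end{lemma}

\begin{proof}
Passing to a multiple, we may assume that $D=\dv(g)$ with $g\in H^0(Y,dH)$. On $\widetilde\cY$ the divisor of $g$ is $\mathcal D+\sum b_Gw_G(g)\,G$, where $\mathcal D$ is the closure of $D\times(\pr^1\setminus\{0\})$. Intersect with $\cH^m$, use \eqref{height} and divide by $dH^m$. This gives
\begin{equation}\label{bez2}
(m+1)E(Y)=m\,E(D)+\frac1d\sum_Gp_G\,w_G(g).
\end{equation}
Choose $l$ with $w_G(x_l)=\lambda_G$. The generic point of the centre of $G$ on $Y\times\A^1$ lies in $\{x_l\ne0\}$, where $D$ has the equation $g/x_l^d$. Thus $v_G(D)=w_G(g)-d\lambda_G$.
\end{proof}

When $Y$ and $D$ are invariant under the one-parameter subgroup, there is only one $G$, and \eqref{bez2} is a formula of Arezzo and Della Vedova \cite{AD}.

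\subsection{The main estimate}\label{ssec:key}

The next lemma uses the degeneration of a cycle to a sum of coordinate subspaces, as in \cite{KSZ}.

\begin{lemma}\label{simplex}
For each $G$ there are indices $i_0,\dots,i_m$ such that no non-zero form in $z_{i_0},\dots,z_{i_m}$ vanishes on $G$, and
\[
q_{i_0}+\dots+q_{i_m}\le(m+1)E(G).
\]
In particular $E(G)\ge\lambda_G$ and $E(Y)\ge\lambda(Y)$. If $\nu(Y)$ is non-degenerate and $E(Y)=\lambda(Y)$, then $E(Y)\ge q_1$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of the image of $G$, and let $I'$ be its initial ideal for some monomial order. Both ideals are homogeneous for the weights, and the monomials outside $I'$ form a basis of both quotients. Hence $E(G)=E(V(I'))$.

The cycle of $V(I')$ is a sum of coordinate $m$-planes. On the plane with coordinates $z_{i_0},\dots,z_{i_m}$, the value of $E$ is the mean of $q_{i_0},\dots,q_{i_m}$. So for one of these planes the mean is at most $E(G)$. No monomial in its coordinates lies in $I'$, and therefore no non-zero form in them lies in $I$.

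For these indices $q_{i_a}=w_G(x_{i_a})\ge\lambda_G$. Thus $E(G)\ge\lambda_G$, and $E(Y)\ge\lambda(Y)$ by \eqref{average}.

If $E(Y)=\lambda(Y)$, then $q_{i_a}=\lambda_G$ for all $a$ and all $G$. The functions $x_{i_a}/x_{i_0}=z_{i_a}/z_{i_0}$, $a\ge1$, then restrict to algebraically independent functions on $G$. So $\ord_G$ is trivial on the field they generate, and hence on its algebraic extension $\C(Y)$. If $x_1\neq0$ on $Y$, it follows that $\lambda_G=w_G(x_1)\ge q_1$.
\end{proof}

\begin{proposition}\label{key}
Let $D\sim_\Q dH$ be an effective $\Q$-divisor with $d>0$. Suppose that $(U,\Delta+D)$ is log canonical for some open set $U\supset\Supp D$ and some effective $\Q$-divisor $\Delta$ on $U$. Then
\begin{equation}\label{pointwise}
v_G(D)\le(m+1)\big(E(G)-\lambda_G\big)\qquad\text{for every }G.
\end{equation}
Consequently, if $Y'$ is a general hyperplane section of $Y$, then
\begin{align}
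E(D)&\ge E(Y)+\frac1m\Big(1-\frac{m+1}d\Big)\big(E(Y)-\lambda(Y)\big),\label{up}\\
E(D)&\ge\Big(1-\frac1d\Big)E(Y')+\frac1d\,\lambda(Y).\label{side}
\end{align}
\end{proposition}

\begin{proof}
If $v_G(D)=0$, then \eqref{pointwise} follows from Lemma \ref{simplex}. Otherwise the centre of $G$ lies in $\Supp D\times\{0\}$. Choose $l$ with $w_G(x_l)=\lambda_G$ and replace $U$ by $U\cap\{x_l\ne0\}$. Then $U\times\A^1$ still contains the generic point of the centre.

Take $i_0,\dots,i_m$ as in Lemma \ref{simplex}. The functions $u_a=x_{i_a}/x_l$ are regular on $U$. Consider the $m$-form
\[
\theta=\sum_{a=0}^m(-1)^au_a\,du_0\wedge\dots\wedge\widehat{du_a}\wedge\dots\wedge du_m
=u_0\cdots u_m\bigwedge_{a=1}^md\log\frac{u_a}{u_0}.
\]
The first expression shows that $\theta$ is regular on the smooth locus of $U$. Since $u_a/u_0$ and $z_{i_a}/z_{i_0}$ differ by a power of $t$, the second gives
\[
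\eta:=\frac{dt}t\wedge\theta=u_0\cdots u_m\cdot\Big(\frac{dt}t\wedge\bigwedge_{a=1}^md\log\frac{z_{i_a}}{z_{i_0}}\Big).
\]
The functions $z_{i_a}/z_{i_0}$ are units at the generic point of $G$, and they restrict to a transcendence basis of $\C(G)$. So the form in parentheses has a simple pole along $G$, with non-zero residue. Hence $\theta\neq0$, and
\begin{equation}\label{order}
1+\ord_G\eta=\sum_a\ord_Gu_a=b_G\sum_a(q_{i_a}-\lambda_G)\le b_G(m+1)\big(E(G)-\lambda_G\big).
\end{equation}

Take $K_U=\dv(\theta)$, which is effective. On $U\times\A^1$ we have $\dv(\eta)=K_U\times\A^1-U\times\{0\}$. The pair
\[
\big(U\times\A^1,\ (\Delta+D)\times\A^1+U\times\{0\}\big)
\]
is log canonical. Computing the log discrepancy of $G$ with the form $\eta$, we get
\[
1+\ord_G\eta\ \ge\ \ord_G\big((K_U+\Delta+D)\times\A^1\big)\ \ge\ b_G\,v_G(D).
\]
The last step holds because $K_U+\Delta$ is effective and $\Q$-Cartier. Together with \eqref{order}, this proves \eqref{pointwise}.

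Now average \eqref{pointwise} with the weights $p_G$. By \eqref{average} and Lemma \ref{bezout},
\[
m\,E(D)\ge(m+1)E(Y)-\lambda(Y)-\frac{m+1}d\big(E(Y)-\lambda(Y)\big),
\]
which is \eqref{up}. For a general hyperplane section all $v_G(Y')$ vanish, so Lemma \ref{bezout} gives $mE(Y')=(m+1)E(Y)-\lambda(Y)$. Eliminating $E(Y)$ gives \eqref{side}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We allow any finite $\nu$ and drop the semistability hypothesis. We show by induction on $c$ that the $D_j$ meet properly and that
\begin{equation}\label{chain}
E(D_1\cdots D_c)\ge E(D_1)\ge E(Y).
\end{equation}
The second inequality follows from \eqref{up} and Lemma \ref{simplex}, because $d_1\ge m+1$. This settles the case $c=1$.

Let $c\ge2$. By log canonicity the Cartier divisor $D_1$ is reduced and shares no component with the other $D_j$. Let $S$ be the normalization of one of its components. By adjunction \cite[\S4.1]{Ko} there is an effective $\Delta_S$ such that
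\[
\Big(S,\ \Delta_S+\sum_{j\ge2}D_{j|S}\Big)
\]
is log canonical. The degrees $d_2,\dots,d_c$ satisfy the hypothesis in dimension $m-1$. By induction the $D_{j|S}$ meet properly, and $E(D_{2|S}\cdots D_{c|S})\ge E(S)$. The degree of this cycle is $d_2\cdots d_c\deg S$, so averaging over the components proves \eqref{chain}.

Now let $Y\subset\pr^{r-1}$ be semistable. Then $E(Y)\ge\bar q$, and \eqref{chain} shows that $D_1\cdots D_c$ is semistable.

Suppose finally that $d_1>m+1$ and that the weights are not all equal. If $E(Y)>\lambda(Y)$, then $E(D_1)>E(Y)$ by \eqref{up}. If $E(Y)=\lambda(Y)$, then Lemma \ref{simplex} gives $E(Y)\ge q_1>\bar q$, since a semistable variety is non-degenerate. In both cases $E(D_1\cdots D_c)>\bar q$.
\end{proof}

\subsection{Complete intersections in projective space}

Let $F=V(g_1,\dots,g_c)\subset\pr^{r-1}$ be an slc complete intersection of dimension $n-1\ge1$. We use inversion of adjunction \cite{Ka}, \cite[Theorem 4.9]{Ko}, in its slc form \cite[Lemma 2.10]{Pat}. Applied repeatedly, it says that for $0\le j<c$,
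\begin{equation}\label{ioa}
\Big(V(g_1,\dots,g_j),\ \sum_{i>j}\dv(g_i)\Big)\ \text{ is slc in a neighbourhood of }F .
\end{equation}
Away from $F$ these partial intersections may be very singular, and they may be unstable. So Theorem \ref{thmA} does not apply to them. We avoid the bad locus by replacing the equations with general hyperplanes, one at a time.

\begin{lemma}\label{swap}
The scheme $Y=V(g_1,\dots,g_{c-1})$ is reduced, and its general hyperplane section is an slc complete intersection of dimension $n-1$.
\end{lemma}

\begin{proof}
By \eqref{ioa}, $Y$ is slc outside a closed set that does not meet the ample divisor $F$. Such a set is finite. As $Y$ is Cohen--Macaulay, it is reduced. A general hyperplane avoids this finite set, and Bertini's theorem applies.
\end{proof}

\begin{proposition}\label{weightCI}
Let $d_j=\deg g_j$. For all coordinates and all weights $q_1\ge\dots\ge q_r$,
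\[
E(F)\ \ge\ \frac{\Pi_0}n\sum_{i=1}^nq_i+\sum_{j=1}^c\frac{\Pi_j}{d_j}\,q_{n+j}.
\]
\end{proposition}

\begin{proof}
Choose linear spaces $\pr^{r-1}=\Lambda_c\supset\Lambda_{c-1}\supset\dots\supset\Lambda_0$, each a general hyperplane in the previous one. Then $x_1,\dots,x_{n+j}$ are coordinates on $\Lambda_j$. Put
\[
F_j=\Lambda_j\cap V(g_1,\dots,g_j),\qquad Y_j=\Lambda_j\cap V(g_1,\dots,g_{j-1}).
\]
Thus $F_c=F$ and $F_0=\Lambda_0$. On $Y_j$, the divisor $F_j$ is cut out by $g_j$, and $F_{j-1}$ is a general hyperplane section. By Lemma \ref{swap} and descending induction, every $F_j$ is slc and every $Y_j$ is reduced. By \eqref{ioa}, the pair $(Y_j,F_j)$ is slc near $F_j$.

Let $Y$ be the normalization of a component of $Y_j$. Proposition \ref{key} applies to $D=\dv(g_j)$, with $\Delta$ the conductor. On $Y$ every $x_i$ is a linear combination of $x_1,\dots,x_{n+j}$, so $\lambda_G\ge q_{n+j}$ for all $G$. Averaging \eqref{side} over the components gives
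\[
E(F_j)\ge\Big(1-\frac1{d_j}\Big)E(F_{j-1})+\frac{q_{n+j}}{d_j}.
\]
Since $E(F_0)=(q_1+\dots+q_n)/n$, the result follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Write the lower bound of Proposition \ref{weightCI} as $\sum\pi_iq_i$, and let $s_i=\pi_1+\dots+\pi_i$. Because $\Pi_j/d_j=\Pi_j-\Pi_{j-1}$, we have $s_i=i\,\Pi_0/n$ for $i\le n$, and $s_{n+j}=\Pi_j$. In particular $s_r=1$. Summation by parts gives
\[
E(F)-\bar q\ \ge\ \sum_{i=1}^{r-1}\Big(s_i-\frac ir\Big)(q_i-q_{i+1}).
\]
By \eqref{cond} all the coefficients $s_i-i/r$ are non-negative. They are all positive if the inequalities in \eqref{cond} are strict.
\end{proof}

\subsection{From Chow weights to $f$-positivity}

The following quantitative form of the Cornalba--Harris--Bost theorem is a standard consequence of the Harder--Narasimhan method; compare \cite{Xi,Ch,BS1}. We include its proof.

\begin{proposition}\label{CHB}
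Let $L$ be $f$-nef and very ample on the general fibre. On a very general fibre $F$, choose a basis of $H^0(F,L_{|F})$ adapted to the Harder--Narasimhan filtration of $f_*L$, and take the virtual slopes as weights. Then
\[
L^n\ge n\,L_{|F}^{\,n-1}\,E(F).
\]
In particular, $L$ is $f$-positive if $F$ is Chow semistable.
\end{proposition}

\begin{proof}
Adding $aF$ to $L$ adds $naL_{|F}^{n-1}$ to both sides, so we may assume that $f_*L$ is nef. The map $f^*f_*L\to L$ is non-zero on every horizontal curve, so $L$ is then nef.

Let $\mathcal R_k$ be the image of $\Sym^kf_*L$ in $f_*L^{\otimes k}$. In characteristic zero, the subbundle of $\Sym^kf_*L$ spanned by the monomials of weight at least $a$ has all its Harder--Narasimhan slopes at least $a$. The same holds for its image in $\mathcal R_k$. The ranks of all these images can be read on a very general fibre, so $\deg\mathcal R_k\ge w_F(k)$. Riemann--Roch on $X$ and on $B$ now gives
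\[
\frac{L^n}{n!}k^n+o(k^n)=h^0(X,L^{\otimes k})\ge h^0(B,\mathcal R_k)\ge E(F)\,\frac{L_{|F}^{\,n-1}}{(n-1)!}\,k^n+o(k^n).
\]
For the last assertion, note that $\bar q=\deg f_*L/h^0(F,L_{|F})$.
\end{proof}

Theorem \ref{thmB}(2) follows from Propositions \ref{weightCI} and \ref{CHB}, together with part (1).

\begin{proof}[Proof of Corollary \ref{corA}]
The embedding of $Y$ by $|A|$ is Chow semistable by \cite[\S5]{Ke}. By Theorem \ref{thmA}, so is $F$ in the same projective space. For every non-empty $I\subset\{1,\dots,c\}$ the divisor $\sum_{j\in I}D_j-A$ is ample. As $c<m$, the Koszul complex and Kodaira vanishing show that $H^0(Y,A)\to H^0(F,A_{|F})$ is bijective. So this is the embedding of $F$ by $|A_{|F}|$, and Proposition \ref{CHB} applies.
\end{proof}

\section{Relative complete intersections}

\subsection{Set-up and a formula for $e(\cO_X(h))$}

We keep the notation of Theorem \ref{thmC}, and put
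\[
\delta:=k_1\cdots k_c,\qquad b_i:=\mu-\frac{y_i}{k_i}.
\]
Let $P$ be the Hilbert function of $F$. It vanishes on negative integers, and
\begin{equation}\label{series}
\sum_hP(h)z^h=\frac{\prod_i(1-z^{k_i})}{(1-z)^r}.
\end{equation}
Define
\[
P_0(h):=\sum_{a\ge1}P(h-a),\qquad P_i(h):=\sum_{a\ge1}P(h-ak_i),\qquad u_i(h):=P_0(h)-k_iP_i(h).
\]

\begin{proposition}\label{formula}
For every $h\ge1$ the numbers $u_1(h),\dots,u_c(h)$ are positive, and
\[
e(\cO_X(h))=\frac{h^{n-1}\delta}{P(h)}\ \sum_{i=1}^cu_i(h)\Big(nb_i+\sum_{j=1}^cb_j\Big).
\]
In particular $e(\cO_X(1))=\delta\sum_jb_j$.
\end{proposition}

\begin{proof}
As $\dim F\ge1$, we have $0=P(-1)<P(0)<P(1)<\cdots$. Grouping the terms of $P_0$ in blocks of length $k_i\ge 2$, we get
\[
u_i(h)=\sum_{a\ge0}\sum_{s=1}^{k_i}\big(P(h-ak_i-s)-P(h-ak_i-k_i)\big)\ge P(h-1)-P(h-k_i)>0 .
\]

Intersection theory on $\pr_B(\cE)$ gives $H_{|F}^{n-1}=\delta$ and
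\[
H_{|X}^n=\delta\Big(r\mu-\sum_i\frac{y_i}{k_i}\Big)=\delta\Big(n\mu+\sum_ib_i\Big).
\]
Since $c\le r-2$, the Koszul resolution of $\cO_X(h)$ stays exact when pushed forward to $B$, as in \cite[\S3.1]{BS3}. Writing $k_I=\sum_{i\in I}k_i$, this yields
\begin{align*}
\deg f_*\cO_X(h)&=\sum_{I:\,k_I\le h}(-1)^{|I|}\binom{h-k_I+r-1}{r-1}\Big(h\mu-\sum_{i\in I}k_ib_i\Big)\\
&=h\mu P(h)+\sum_ik_ib_iP_i(h).
\end{align*}
The second equality holds because the generating series of $P_i$ is $z^{k_i}\prod_{j\ne i}(1-z^{k_j})/(1-z)^r$. Substituting in \eqref{fpos}, we find
\[
e(\cO_X(h))=\frac{h^{n-1}\delta}{P(h)}\sum_ib_i\big(hP(h)-nk_iP_i(h)\big).
\]

The logarithmic derivative of \eqref{series} gives
\[
hP(h)=rP_0(h)-\sum_jk_jP_j(h)=nP_0(h)+\sum_ju_j(h).
\]
Hence $hP(h)-nk_iP_i(h)=nu_i(h)+\sum_ju_j(h)$, and the formula follows. For $h=1$ we have $u_i(1)=1$ and $P(1)=r=n+c$.
\end{proof}

Thus all the powers of $\cO_X(1)$ are $f$-positive as soon as the $c$ numbers $nb_i+\sum_jb_j$ are non-negative.

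\subsection{$f$-positivity of $\cO_X(h)$ for all $h$}

Given coordinates and weights, let $\wt(g)$ be the least weight of a monomial occurring in a form $g$. Case (a) of the next lemma is an inequality of Benoist \cite[\S3]{Be}, of which we give a short proof.

\begin{lemma}\label{benoist}
Let $F=V(g_1,\dots,g_c)\subset\pr^{r-1}$ be a complete intersection of dimension $n-1\ge1$, with $k_j=\deg g_j\ge2$. Put $\tau_j=\wt(g_j)/k_j$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $F$ is smooth;
\item[(b)] $F$ is slc and all $k_j\ge n+1$;
\item[(c)] every $V(g_j)$ is semistable.
\end{itemize}
Then
\begin{equation}\label{ben}
n\max_j\tau_j+\sum_j\tau_j\le q_1+\dots+q_r .
\end{equation}
\end{lemma}

\begin{proof}
Since $n+c=r$, we may add a constant to all the weights.

(a) We may assume that $\max\tau_j=\tau_1=0$. The forms $g_2,\dots,g_c$ and the partial derivatives of $g_1$ have no common zero: by Euler's formula, such a point would be a singular point of $F$.

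For $u>0$, let $\Lambda$ be the linear space defined by the $x_i$ with $q_i>-u$. If $g_j$ is not zero on $\Lambda$, then $\tau_j\le-u$. If $\partial g_1/\partial x_i$ is not zero on $\Lambda$, then $q_i-(k_1-1)u\ge0$, so $q_i\ge u$. At least $\dim\Lambda+1$ of these forms are non-zero on $\Lambda$. Therefore
\[
\#\{i: q_i\le-u\}\ \le\ \#\{j:\tau_j\le-u\}+\#\{i:q_i\ge u\}.
\]
Integrating over $u>0$ gives $\sum\tau_j\le\sum q_i$, which is \eqref{ben}.

(b) We use induction on $c$. Normalize so that $q_r=0$; then all $\tau_j\ge0$.

Suppose first that all $\tau_j>0$. Then $F$ contains the point $[0:\dots:0:1]$, and by \eqref{ioa} the pair $(\pr^{r-1},\sum\dv(g_j))$ is log canonical there. On the chart $x_r=1$, the monomial valuation with weights $q_1,\dots,q_{r-1}$ has log discrepancy $\sum q_i$, and its centre contains this point. Hence $\sum k_j\tau_j\le\sum q_i$. This implies \eqref{ben}, because $k_j\ge n+1$.

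Suppose instead that, say, $\tau_c=0$. If $c=1$ there is nothing to prove. Otherwise, restrict $g_1,\dots,g_{c-1}$ to a general hyperplane $x_r=\sum_{i<r}a_ix_i$. This substitution does not lower their weights. By Lemma \ref{swap} they define an slc complete intersection of dimension $n-1$, and the induction hypothesis gives \eqref{ben}.

(c) The Hilbert--Mumford criterion gives $\tau_j\le\bar q$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} for $\cO_X(h)$]
On a general fibre $\Sigma$, take coordinates adapted to the Harder--Narasimhan filtration of $\cE$, with the virtual slopes as weights. Then $\sum q_i=r\mu$.

The equation of $X_j$ is a non-zero map from a line bundle of degree $y_j$ to $\Sym^{k_j}\cE$. The Harder--Narasimhan filtration of $\Sym^{k_j}\cE$ is the filtration by weight. So the image of this map lies in the span of the monomials of weight at least $y_j$. Thus $y_j/k_j\le\tau_j$, and Lemma \ref{benoist} gives
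\[
nb_i+\sum_jb_j\ \ge\ r\mu-n\tau_i-\sum_j\tau_j\ \ge\ 0\qquad\text{for all }i.
\]
Now Proposition \ref{formula} proves (1).

If all the $k_i$ are equal, then so are the $u_i(h)$. Hence $e(\cO_X(h))$ is a positive multiple of $\sum b_j=c\mu-\sum y_j/k$, which proves (2).
\end{proof}

\subsection{The slope inequality}

Suppose that $h_0:=\sum k_i-r$ is positive. By adjunction, $\omega_f^{\otimes s}$ differs from $\cO_X(sh_0)$ by the pull-back of a line bundle on $B$. Twisting $L$ by the pull-back of a line bundle of degree $a$ adds $naL_{|F}^{n-1}$ to both terms of \eqref{fpos}. Therefore
\begin{equation}\label{canon}
e(\omega_f^{\otimes s})=e(\cO_X(sh_0))\qquad\text{for all }s\ge1 .
\end{equation}
This proves the remaining assertions of Theorem \ref{thmC}.

\begin{remark}
The hypothesis of \cite[Theorem 1.10]{BS3}, that $\mathrm{lct}(\Sigma,X_i\cap\Sigma)\ge r/k_i$ for the \emph{global} hypersurfaces $X_i$, implies condition (c) by Lee's criterion. So that theorem is not affected by the counterexample below, and its conclusion extends to all $h\ge1$.
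\end{remark}

\section{Unstable complete intersections}\label{sec:ex}

We first show that the singularities of the intersection itself have to be controlled.

\begin{proposition}\label{counter}
Let $r\ge7$.
\begin{enumerate}
\item For every $k\ge r$ there are a fibration $f\colon X\to\pr^1$ and an $f$-ample line bundle $L$ that is not $f$-positive, although $|L_{|F}|$ embeds the general fibre as a normal complete intersection of two smooth hypersurfaces of degree $k$ in $\pr^{r-1}$.
\item There is a relative complete intersection of type $(2,r-1)$, with $\omega_f$ nef and $f$-ample, that violates the canonical slope inequality. Its general fibre has only transversal $A_1$ singularities.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cE=\cO_{\pr^1}(1)^{\oplus3}\oplus\cO_{\pr^1}^{\oplus(r-3)}$, so that $\mu=3/r$. Let $\varphi(x_1,x_2,x_3)$ be the equation of a smooth plane curve of degree $k_1\ge2$. It defines a hypersurface $X_1\equiv k_1H-k_1\Sigma$ whose fibres are cones over this curve. Let $X_2$ be a general member of the base point free system $|k_2H|$, with $k_2\ge2$.

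By Bertini's theorem, $X=X_1\cap X_2$ and its general fibre are irreducible and normal, and the general fibre $V(g)$ of $X_2$ is smooth. By Proposition \ref{formula},
\[
e(\cO_X(1))=k_1k_2\Big(\frac6r-1\Big)<0 .
\]

For (1), take $k_1=k_2=k$. Then $F=V(\varphi,g)=V(g)\cap V(g+\varepsilon\varphi)$, and $V(g+\varepsilon\varphi)$ is smooth for general $\varepsilon$.

For (2), take $(k_1,k_2)=(2,r-1)$. Then $\omega_f\equiv H+F$, and $e(\omega_f)<0$ by \eqref{canon}. The fibre is a general hypersurface section of a quadric of rank $3$.
\end{proof}

\begin{remark}
Part (1) contradicts \cite[Theorem 1.3 and Remark 1.4]{BS3}. By Proposition \ref{CHB} the very general fibre is Chow unstable, although it is the proper intersection of two stable hypersurfaces. So \cite[Proposition 2.2]{BS3} fails as well.

The proof given there uses a B\'ezout formula for degrees of contact. In our notation, it amounts to replacing every $w_G(g)$ in \eqref{bez2} by $\wt(g)$. This is correct when the limits of the two varieties meet properly. In general one has only $w_G(g)\ge\wt(g)$, which is the wrong direction for semistability. Proposition \ref{key} supplies the missing upper bound.
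\end{remark}

Finally, a lower bound on the degrees is also necessary.

\begin{proposition}\label{sharp}
Let $1\le c\le r-2$ and $cd_1<r$. For any $d_2,\dots,d_c$ there is a Chow unstable complete intersection of multidegree $(d_1,\dots,d_c)$ in $\pr^{r-1}$ with simple normal crossings.
\end{proposition}

\begin{proof}
Take $g_1=x_1\cdots x_{d_1}$ and general $g_2,\dots,g_c$. Give weight $1$ to $x_1,\dots,x_{d_1}$ and weight $0$ to the other coordinates.

Each component of $F$ lies in a hyperplane $x_i=0$ with $i\le d_1$. The same is then true of the coordinate $(n-1)$-planes to which it degenerates in the proof of Lemma \ref{simplex}. Hence $E(F)\le(d_1-1)/n$. Since $r=n+c$, this is smaller than $\bar q=d_1/r$ exactly when $cd_1<r$.
\end{proof}

For $c=1$ this shows that the bound $d_1\ge m+1$ in Theorem \ref{thmA} cannot be lowered to $m$. To exclude every bound smaller than $m+1$, take the coordinate hyperplanes of $\pr^m$ with coefficients $1,\dots,1,1-\varepsilon$. The pair is log canonical, and the divisor is unstable because its coefficients are not all equal.

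\end{document}
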